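# Trace inequalities on filtered measure spaces by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both parts of the Tanaka–Terasawa characterization of trace inequalities for positive operators on a filtered measure space: the testing criterion for $p\le q$ and the Wolff potential criterion for $q<p$. The method is summation by parts against a running maximum. Apart from elementary integration, the only result quoted is Doob's maximal inequality. The proofs also give the two-weight testing theorem for arbitrary weights and filtrations, and the necessity of the Wolff condition for $0<q\le1$.

## 1. Results and earlier work

Let $(\Omega,\mathcal F,\mu)$ be a measure space with a filtration $(\mathcal F_i)_{i\in\mathbb Z}$, with $\mu$ $\sigma$-finite on each $\mathcal F_i$. Write $\mathbb E_i$ for conditional expectation given $\mathcal F_i$, and $\mathcal F_i^0$ for the sets in $\mathcal F_i$ of finite measure. A *weight* is a function $w\ge0$ integrable on every set of every $\mathcal F_i^0$. We write $dw=w\,d\mu$ and $w_i=\mathbb E_iw$.

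Given finite $\mathcal F_i$-measurable functions $\alpha_i\ge0$, put
$$
Tf=\sum_{i}\alpha_i\mathbb E_if,\qquad T_if=\sum_{j\ge i}\alpha_j\mathbb E_jf,\qquad A_i=\sum_{j\ge i}\alpha_j .
$$
Tanaka and Terasawa [TT1, (1.5)] assume that each $A_i$ is a weight and that $c^{-1}\mathbb E_iA_i\le A_i\le c\,\mathbb E_iA_i$. With $b_i=c\,\mathbb E_iA_i$ and $K=c^2$, this gives
$$
A_i\le b_i\le KA_i<\infty,\qquad b_i\ \text{ is }\mathcal F_i\text{-measurable}. \tag{H}
$$
We use their hypothesis only in this form. Let $N\in[0,\infty]$ be the least constant in
$$
\|Tf\|_{L^q(w)}\le N\|f\|_{L^p(\mu)}.
$$

**Theorem 1.** *Assume* (H) *and $1<p\le q<\infty$. Let $S^*$ be the least constant such that*
$$
\|1_E\,T_iw\|_{L^{p'}(\mu)}\le S^*\,w(E)^{1/q'}\qquad(i\in\mathbb Z,\ E\in\mathcal F_i^0).
$$
*Then $S^*\le N\le p'q(1+K)S^*$.*

**Theorem 2.** *Assume* (H), *$1<p<\infty$ and $0<q<p$. Put $1/r=1/q-1/p$ and*
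$$
\mathcal W=\sum_i\alpha_i(A_iw_i)^{p'-1}.
$$
*Then $N\approx\|\mathcal W^{1/p'}\|_{L^r(w)}$, with constants depending only on $p,q,K$.*

These contain Theorems 1.1 and 1.2 of [TT1]. We deduce Theorem 1 from the following result, which does not need (H).

**Theorem 3.** *Let $1<p\le q<\infty$ and let $\sigma,w$ be weights. Let $S,S^*$ be the least constants such that, for all $i$ and $E\in\mathcal F_i^0$,*
$$
\|1_E\,T_i\sigma\|_{L^q(w)}\le S\,\sigma(E)^{1/p},\qquad
\|1_E\,T_iw\|_{L^{p'}(\sigma)}\le S^*\,w(E)^{1/q'}.
$$
*Then*
$$
\max(S,S^*)\le\|T(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^q(w)}\le p'q\,(S+S^*).
$$

### Earlier proofs

The proofs in [TT1] follow the dyadic work of Cascante, Ortega and Verbitsky [COV1, COV2]. They rest on a three-way norm equivalence, proved by an iterated expansion of a power of a sum, and on two Carleson embedding theorems. The necessity of the Wolff condition is obtained there only for $q>1$.

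For dyadic cubes, [COV2] proves that necessity for all $q>0$. The proof uses complex interpolation of discrete Littlewood–Paley spaces and an embedding theorem of Verbitsky. Dyadic characterizations for $1<q<p$ without (H) are given in [Ta, HHL], using stopping cubes and the norm equivalence of [COV1].

The dyadic case of Theorem 3 is due to Nazarov, Treil and Volberg [NTV] for $p=q=2$, and to Lacey, Sawyer and Uriarte-Tuero [LSU] in general. The simplest proofs I know are those of Treil [Tr] and Hytönen [Hy, §6]; see also [HHL]. They construct stopping cubes, decompose the bilinear form along them, and apply Carleson embedding.

For general filtrations, the case $\sigma=w=1$ is in [TT2]. Chen, Zhu, Zuo and Jiao [CZZJ] treat $\sigma,w\in A_1$, with a bound depending on the $A_1$ constants, and ask whether this assumption is superfluous. Zhou [Z, Lemma 5.1] proves a testing theorem for $p=q=2$ by Treil's method. All three papers construct principal sets.

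### What is new

The main contribution is the proof. It uses no stopping times, principal sets, Carleson embedding theorem, expansion of powers, or interpolation. Theorem 3 comes from the product rule for two running maxima. Both directions of Theorem 2 come from one estimate, Lemma 5, proved with one running maximum.

To my knowledge, two of the conclusions are also new for general filtrations:

* Theorem 3 in the full range of exponents, which answers the question in [CZZJ].
* Necessity in Theorem 2 for $0<q\le1$; compare [TT1, Remark 1.3].

Summing against the increments of a running maximum is a classical martingale device; see [Ga]. Other borrowed ideas are credited where they occur.

## 2. Conventions

By positivity and monotone convergence, operator norms may be tested on bounded nonnegative functions. All sums below have nonnegative terms, and $0\cdot\infty=0$.

Conditional expectation for the measure $dw$ is $\mathbb E_i^wg=\mathbb E_i(gw)/w_i$, taken to be $0$ where $w_i=0$. Thus $\mathbb E_i(gw)=w_i\mathbb E_i^wg$, and
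$$
\int\varphi g\,dw=\int\varphi\,\mathbb E_i^wg\,dw=\int\varphi\,\mathbb E_i(gw)\,d\mu
$$
for $\mathcal F_i$-measurable $\varphi\ge0$. Doob's inequality states that, for every weight $w$ and every $g\ge0$,
$$
\Big\|\sup_i\mathbb E_i^wg\Big\|_{L^t(w)}\le t'\|g\|_{L^t(w)},\qquad 1<t<\infty .
$$

For a nonnegative nondecreasing sequence $(F_i)_{i\ge0}$, put $F_{-1}=0$, $\Delta F_i=F_i-F_{i-1}$ and $F_\infty=\sup_iF_i$.

## 3. The testing theorems

The following lemma is a form of Sawyer's maximal theorem [Sa].

**Lemma 4.** *Let $1<p\le q<\infty$. Suppose that $R_0\ge R_1\ge\dots\ge0$ are measurable and that $\|1_ER_i\|_{L^q(w)}\le S\sigma(E)^{1/p}$ for all $i\ge0$ and $E\in\mathcal F_i^0$. Then, for finite $\mathcal F_i$-measurable functions $F_i$ with $0\le F_0\le F_1\le\cdots$,*
$$
\Big\|\sup_iF_iR_i\Big\|_{L^q(w)}\le S\|F_\infty\|_{L^p(\sigma)}.
$$

*Proof.* The hypothesis says that
$$
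\|\varphi R_i^p\|_{L^{q/p}(w)}\le S^p\int\varphi\,d\sigma \tag{1}
$$
when $\varphi=1_E$. Since $q/p\ge1$, the triangle inequality and monotone convergence extend (1) to every $\mathcal F_i$-measurable $\varphi\ge0$. Because $R_i$ is nonincreasing,
$$
\sup_i(F_iR_i)^p\le\sum_j(F_j^p-F_{j-1}^p)R_j^p .
$$
Take the $L^{q/p}(w)$ norm and apply (1) to each term. The resulting sum telescopes to $S^p\int F_\infty^p\,d\sigma$. ∎

**Proof of Theorem 3.** The lower bound follows from $1_ET_i\sigma\le T(1_E\sigma)$ and the corresponding inequality for the adjoint $T(\,\cdot\,w)$.

For the upper bound it suffices to bound $T_n$ uniformly in $n$, and we relabel so that $n=0$. For bounded $f,g\ge0$ let
$$
F_i=\max_{0\le j\le i}\mathbb E_j^\sigma f,\qquad G_i=\max_{0\le j\le i}\mathbb E_j^wg .
$$
The product rule $\Delta(FG)_j=F_j\Delta G_j+G_{j-1}\Delta F_j$ gives
$$
\int T_0(f\sigma)\,g\,dw\le\sum_{i\ge0}\int\alpha_i\sigma_iw_iF_iG_i\,d\mu
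\le\sum_{0\le j\le i}\int\alpha_i\sigma_iw_i\,(F_j\Delta G_j+G_j\Delta F_j)\,d\mu .
$$
Every factor in the last integral is $\mathcal F_i$-measurable. We may therefore replace $w_i$ by $w$ in the first term and $\sigma_i$ by $\sigma$ in the second. After summing over $i\ge j$, the right side becomes
$$
\begin{aligned}
&\sum_j\int F_j(T_j\sigma)\,\Delta G_j\,dw+\sum_j\int G_j(T_jw)\,\Delta F_j\,d\sigma\\
&\qquad\le\int\Big(\sup_jF_j\,T_j\sigma\Big)G_\infty\,dw+\int\Big(\sup_jG_j\,T_jw\Big)F_\infty\,d\sigma\\
&\qquad\le(S+S^*)\,\|F_\infty\|_{L^p(\sigma)}\|G_\infty\|_{L^{q'}(w)} .
\end{aligned}
$$
The last step uses Hölder's inequality and Lemma 4, once for $p\le q$ and once for $q'\le p'$. Doob's inequality and duality finish the proof. ∎

The two terms of the product rule play the role of the two halves of the stopping-cube decomposition in [Hy].

**Proof of Theorem 1.** By Theorem 3 with $\sigma=1$, it suffices to show $S\le KS^*$. Let $E\in\mathcal F_i^0$, $g\ge0$ and $g_i=\mathbb E_i^wg$. By (H),
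$$
\int_EA_ig\,dw\le\int_Eb_ig_i\,dw\le K\int_EA_ig_i\,dw=K\int_Eg_i\,T_iw\,d\mu .
$$
Inequality (1) for the testing condition defining $S^*$, with $\varphi=g_i^{q'}$, gives
$$
\|g_i\,T_iw\|_{L^{p'}(\mu)}\le S^*\|g_i\|_{L^{q'}(w)}\le S^*\|g\|_{L^{q'}(w)}.
$$
Hölder's inequality and duality now yield $\|1_EA_i\|_{L^q(w)}\le KS^*\mu(E)^{1/p}$. ∎

## 4. The Wolff potential theorem

We work with
$$
v_i=\alpha_i(b_iw_i)^{p'-1},\qquad W=\sum_iv_i .
$$
Each $v_i$ is $\mathcal F_i$-measurable, and $\mathcal W\le W\le K^{p'-1}\mathcal W$. We must show that $N\approx\|W^{1/p'}\|_{L^r(w)}$.

**Reduction to bounded data.** Fix $n$ and choose sets $\Omega_L\in\mathcal F_n^0$ increasing to $\Omega$, with $b_n\le L$ on $\Omega_L$. Replace $(\Omega,T,w)$ by $(\Omega_L,T_n,\min(w,L))$. Condition (H) persists for $i\ge n$. By monotone convergence, the two quantities being compared increase to their original values as $L\to\infty$ and then $n\to-\infty$.

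So we may assume that the indices run over $i\ge0$, that $\mu$ is finite, and that $A_0$ and $w$ are bounded. Then $W$ is bounded, and $T$ maps bounded functions to bounded functions.

For bounded $g\ge0$ write
$$
g_i=\mathbb E_i^wg,\qquad V_g=\sum_i\alpha_i(b_iw_ig_i)^{p'-1}=\sum_iv_i\,g_i^{p'-1}.
$$

**Lemma 5.** *For bounded $f,g\ge0$,*
$$
\int(Tf)\,g\,dw\le2p'\,\|f\|_{L^p(\mu)}\Big(\int g^{p'}W\,dw\Big)^{1/p'} .
$$

*Proof.* Let $f_i=\mathbb E_if$ and $f^*=\sup_if_i$. We split according to the relative size of the averages, in the spirit of Nazarov's splitting described in [Tr]. Put
$$
h_i=f_i\,1_{\{b_iw_ig_i<f_i^{p-1}\}},\qquad H_i=\max_{0\le j\le i}h_j .
$$
Then $f_i\le(b_iw_ig_i)^{p'-1}+H_i$. Summation by parts gives $\sum_i\alpha_iH_i=\sum_jA_j\Delta H_j$, so
$$
Tf\le V_g+\sum_jb_j\Delta H_j .
$$
Integrate this against $g\,dw$. By the conditional Jensen inequality,
$$
\int V_g\,g\,dw=\sum_i\int v_i\,g_i^{p'}\,dw\le\int g^{p'}W\,dw .
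$$
Where $\Delta H_j>0$ we have $h_j>0$, and hence $b_jw_jg_j<f_j^{p-1}$. Therefore
$$
\sum_j\int b_j\Delta H_j\,g\,dw=\sum_j\int b_jw_jg_j\,\Delta H_j\,d\mu
\le\int(f^*)^{p-1}H_\infty\,d\mu\le\int(f^*)^p\,d\mu .
$$
By Doob's inequality we have shown
$$
\int(Tf)\,g\,dw\le\int g^{p'}W\,dw+\big(p'\|f\|_{L^p(\mu)}\big)^p .
$$
Replace $(f,g)$ by $(tf,g/t)$ and use $\inf_{t>0}(t^{-p'}X+t^pY)\le2X^{1/p'}Y^{1/p}$. ∎

**Proof of Theorem 2.** Fix $\varepsilon>0$ and put $U=W+\varepsilon$.

*Sufficiency.* As in [COV2], we pass through the measure $U^{1-p}dw$. For bounded $f\ge0$ let
$$
I=\int(Tf)^pU^{1-p}\,dw<\infty .
$$
Lemma 5 with $g=(Tf/U)^{p-1}$ gives $I\le2p'\|f\|_{L^p(\mu)}I^{1/p'}$. By Hölder's inequality,
$$
\|Tf\|_{L^q(w)}\le I^{1/p}\|U^{1/p'}\|_{L^r(w)}\le2p'\|f\|_{L^p(\mu)}\|U^{1/p'}\|_{L^r(w)} .
$$
Letting $\varepsilon\to0$ gives $N\le2p'\|W^{1/p'}\|_{L^r(w)}$.

*Necessity.* Here $\lesssim$ hides constants depending only on $p,q,K$. As in [COV2], we test $T$ on a supremum. For bounded $g\ge0$, take
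$$
f=\Big(\sup_ib_iw_ig_i\Big)^{p'-1}.
$$
Since $\mathbb E_if\ge(b_iw_ig_i)^{p'-1}$, we have $Tf\ge V_g$. By (H) and the tower property,
$$
b_iw_ig_i\le K\,\mathbb E_i(A_igw)=K\,\mathbb E_i\big(T_i(gw)\big)\le K\,\mathbb E_i\big(T(gw)\big).
$$
Doob's inequality, followed by the dual form of Lemma 5, gives
$$
\int f^p\,d\mu\lesssim\int\big(T(gw)\big)^{p'}d\mu\lesssim\int g^{p'}W\,dw .
$$
Consequently
$$
\|V_g\|_{L^q(w)}\lesssim N\Big(\int g^{p'}W\,dw\Big)^{1/p}. \tag{2}
$$

It remains to choose $g$. Put
$$
\delta=\frac{q-1}{p-q}>-1,\qquad m=\frac r{p'}=q(1+\delta)=1+p\delta,\qquad g=U^{\delta(p-1)} .
$$
Let $J=\int W^m\,dw$ and $J_\varepsilon=\int U^m\,dw$. These are finite, and $J_\varepsilon\to J$ as $\varepsilon\to0$. We may assume $J>0$. Since $g^{p'}W\le U^m$, inequality (2) gives
$$
\|V_g\|_{L^q(w)}\lesssim NJ_\varepsilon^{1/p}. \tag{3}
$$

Suppose first that $q\ge1$, so $\delta\ge0$. The partial sum $W_i=v_0+\dots+v_i$ is $\mathcal F_i$-measurable and at most $U$. Hence $g_i^{p'-1}\ge W_i^\delta$ holds $w$-a.e., and
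$$
V_g\ge\sum_iW_i^\delta\,\Delta W_i\ge\int_0^Wt^\delta\,dt=\frac{W^{1+\delta}}{1+\delta}.
$$
Insert this in (3) and let $\varepsilon\to0$. We obtain $J^{1/q}\lesssim NJ^{1/p}$, that is,
$$
\|W^{1/p'}\|_{L^r(w)}=J^{1/r}\lesssim N .
$$
At this point Theorems 1.1 and 1.2 of [TT1] are fully proved.

Now suppose that $q<1$, so $\delta<0$. Let $Z=\big(\sup_i\mathbb E_i^w(U^{m/2})\big)^{2/m}$. Doob's inequality in $L^2(w)$ gives $\int Z^m\,dw\le4J_\varepsilon$. Jensen's inequality for the convex decreasing function $t\mapsto t^{2\delta(p-1)/m}$ gives $g_i\ge Z^{\delta(p-1)}$, $w$-a.e. Thus $W\le V_gZ^{|\delta|}$. Since $1/m=1/q+|\delta|/m$, Hölder's inequality and (3) give
$$
J^{1/m}\le\|V_g\|_{L^q(w)}(4J_\varepsilon)^{|\delta|/m}\lesssim NJ_\varepsilon^{1/p+|\delta|/m}.
$$
Letting $\varepsilon\to0$, we again obtain $J^{1/q}\lesssim NJ^{1/p}$. ∎

**Remark.** Lemma 4 also gives the sufficiency part of the two-weight maximal theorem [TT1, Theorem 4.1]. Take $R_i=\sup_{j\ge i}\alpha_j\sigma_j$, with testing constant $S$, and take $F_i$ as in the proof of Theorem 3. Then $\alpha_i\mathbb E_i(f\sigma)\le F_iR_i$, so
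$$
\Big\|\sup_i\alpha_i\mathbb E_i(f\sigma)\Big\|_{L^q(w)}\le p'S\,\|f\|_{L^p(\sigma)} .
$$
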